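\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sq}[1]{\langle #1,#1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[From local to global isometric embeddings]
{A local-to-global principle for smooth isometric embeddings
and applications to rigid submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Riemannian $n$-manifold covered by open sets that immerse
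isometrically in $\R^N$, the immersions being locally congruent where they
overlap. We prove that the whole manifold has a $C^\infty$ isometric embedding
in a Euclidean space of dimension at most a universal multiple of $N$. In the
compact case, dimension $4N+150n$ suffices. It follows that, for locally rigid
submanifolds, the local and the global embedding dimensions agree up to a
constant factor. It also follows that the monodromy of a solution of the
Gauss--Codazzi--Ricci equations costs at most a constant factor. Finally, we
bound the embedding dimension of a closed manifold in terms of an arbitrary
finite open cover, with no condition on the overlaps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Nash's theorem \cite{Nash56}, every smooth Riemannian manifold is isometric
to a submanifold of a Euclidean space. For an $n$-manifold, the ambient
dimension can be taken to be $n^2/2+O(n)$ \cite{GR,PDR,Gunther}, and for generic
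metrics the leading term cannot be lowered, even locally \cite{GR}. We refer to
\cite{HH,Gromov17} for surveys, and to \cite{OpenAI,Long} for recent progress
in low dimensions. Far less is known about the special metrics that do fit
locally in some $\R^N$ with $N$ much smaller than $n^2$. It is natural to ask
whether such a metric also fits \emph{globally} in a space of dimension
comparable with $N$.

\smallskip

A classical instance of this question comes from the fundamental theorem of
submanifold theory. A solution of the Gauss--Codazzi--Ricci equations on $M$,
with normal bundle of rank $N-n$, yields an isometric immersion of the universal
cover of $M$ in $\R^N$. This immersion descends to $M$ only if its monodromy is
trivial, and the obstruction can be removed only by adding dimensions. For
example, a flat torus lies locally in $\R^n$, but it does not immerse
isometrically in $\R^{2n-1}$ \cite{Tompkins}. The same problem arises whenever
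the local immersions are rigid, as in the theorems of Beez--Killing and of
Allendoerfer \cite{Allendoerfer,DT}.

The usual technique gives no bound in terms of $N$. Gluing by a partition of
unity uses $n+1$ local immersions at some points, hence about $nN$ coordinates.
It also produces an error in the metric, and the implicit function theorems of
\cite{Nash56,Gunther} remove this error only for free maps, which need at least
$n(n+3)/2$ coordinates. Below $n(n+1)/2$ coordinates the system is
overdetermined. We know of no earlier general bound, in the situations just
described, that improves on the quadratic one valid for all metrics.

\smallskip

Our main result, Theorem \ref{main}, answers the question whenever the local
immersions are \emph{coherent}, that is, locally congruent on the overlaps.
Under this assumption $M$ embeds isometrically in $\R^{CN}$, with $C$
universal, and a closed $M$ embeds in
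\begin{equation}\label{bound}
\R^{4N+150n}.
\end{equation}
No hypothesis is made on the fundamental group or on the monodromy. The affine
spans of the local immersions may even change dimension from point to point, in
which case the congruences are not unique and need not define a flat bundle.
For local immersions that are not coherent we obtain only a weaker estimate,
which involves the multiplicity of the cover (Theorem \ref{covers}). The
question in its unrestricted form remains open.

The proof rests on two exact constructions. The first one removes the
transition maps of a coherent family, provided that the metric contains a large
multiple of $\sum_j dt_j^2$, where $t_0,\dots,t_n$ are cutoff functions. Part
of the output of the map built so far is fed back into its input, so that each
cutoff costs a bounded number of coordinates instead of $N$. The second
construction supplies this large multiple. It folds the manifold many times by
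inversions in small spheres, and then rounds the creases.

Several ingredients are borrowed. Wrapping coordinates on small circles goes
back to Nash \cite{Nash54}, and its use for warped products to Blanu\v sa
\cite{Blanusa}. Folding is the basic tool for piecewise linear isometries
\cite{Brehm,BZ}. The coloured covers below are those of classical dimension
theory. That feedback preserves linear isometries is well known in scattering
theory, through Redheffer's star product \cite{Redheffer}; we use a nonlinear
version of this fact.

\smallskip

Section \ref{sec_statement} contains the statement and two elementary lemmas.
The two constructions occupy Sections \ref{sec_feedback} and \ref{sec_fold},
and the latter ends with the proof of the theorem. Applications are given in
Section \ref{sec_appl}, and the last section discusses what is left open.

\subsection{Notation}
Throughout, $(M,g)$ is a smooth Riemannian manifold without boundary, of
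dimension $n\ge2$. We use the following conventions.
\begin{itemize}
\item A \emph{compact domain} $\Omega\subseteq M$ is a compact submanifold of
dimension $n$, with possibly empty boundary.
\item For a smooth map $Y$ into $\R^q$ we write $|dY|^2=\sum_a dY_a^2$.
\item For a symmetric $2$-tensor $h$, we denote by $\ell(h)$ the least $q$ such
that $h=|dY|^2$ for a smooth map $Y$ into $\R^q$. Clearly
$\ell(h+h')\le\ell(h)+\ell(h')$.
\item A \emph{Lorentz space} is a time-oriented vector space with a form
$\langle\cdot,\cdot\rangle$ of signature $(+,\dots,+,-)$. An \emph{isometry}
between Lorentz spaces is a linear map, not necessarily onto, that preserves
the form and the time orientation. In a space with an indefinite form,
$|\cdot|$ is a fixed auxiliary Euclidean norm.
\item $\zeta:\R\to[0,1]$ is a fixed smooth function, equal to $0$ on
$(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$.
\end{itemize}

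\section{Coherent families and the embedding theorem}\label{sec_statement}

\begin{defin}[Coherent family]
A \emph{coherent family in $\R^N$} consists of an open cover $\{U_i\}$ of $M$
and of smooth isometric immersions $f_i:U_i\to\R^N$ with the following
property: every point of $U_i\cap U_j$ has a neighbourhood on which $f_i$ and
$f_j$ differ by an isometry of $\R^N$.
\end{defin}

\begin{thm}[Local-to-global principle]\label{main}
Suppose that $(M,g)$ has a coherent family in $\R^N$. Then
\begin{itemize}
\item[(i)] every compact domain of $M$ has a smooth isometric embedding in
$\R^{4N+150n}$;
\item[(ii)] $M$ has a smooth isometric embedding in $\R^{1400N}$.
\end{itemize}
\end{thm}

A single isometric immersion is a coherent family. Hence the theorem determines
the least dimension of an isometric embedding up to a universal factor. The
proof is given in Section \ref{sec_fold}.

\begin{example}\label{ex_span}
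Suppose that $M$ has an isometric immersion in some $\R^Q$, with $Q$
arbitrarily large, and that each point has a neighbourhood whose image lies in
an affine $N$-plane. Identifying each of these planes with $\R^N$ gives a
coherent family. In particular, if $g=\sum_i d\gamma_i^2$ and no point lies in
the supports of more than $N$ of the functions $\gamma_i$, then
$\ell(g)\le1400N$, whatever the total number of summands.
\end{example}

The only embedding theorem that we need is two-dimensional. It is due to
Poznyak \cite{Poznyak}; see also \cite[Chapter 2]{HH}. Using \cite{Nash56} in
its place would only change the constants.

\begin{thm}\label{poznyak}
Every smooth Riemannian metric on a compact rectangle in $\R^2$ is induced by
a smooth map into $\R^4$.
\end{thm}

We will also use without comment that $\ell(\mu(a)\,da^2)\le1$ whenever $a$ is
a smooth function and $\mu$ is smooth and positive.

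\begin{lemma}\label{warp}
Let $\ell(h)\le q$ on a compact domain $\Omega$, let $a:\Omega\to(0,\infty)$
be smooth, and let $\mu:(0,\infty)\to(0,\infty)$ be smooth. Then
$\ell(a^2h+\mu(a)\,da^2)\le2q+1$.
\end{lemma}

\begin{proof}
Write $h=|dY|^2$. The map
$(\varepsilon a\,e^{\ii Y_l/\varepsilon})_{l=1}^q$ into $\C^q$ induces
$a^2h+q\varepsilon^2da^2$. For small $\varepsilon$, the remainder
$(\mu(a)-q\varepsilon^2)\,da^2$ needs one more coordinate.
\end{proof}

\begin{defin}[Bricks and cutoffs]
A \emph{system of bricks with colours $0,\dots,k$} on a compact domain
$\Omega$ is a finite cover of $\Omega$ by nonempty compact subsets, each
carrying one of these colours, such that bricks of the same colour are
disjoint. \emph{Cutoffs} for the system are smooth functions
$t_0,\dots,t_k:\Omega\to[0,1]$ such that $t_j$ vanishes outside the bricks of
colour $j$, and every point has a neighbourhood on which some $t_j$ is
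identically $1$.
\end{defin}

The restriction of $t_j$ to one brick of colour $j$, extended by zero, is again
smooth. The next lemma extracts a \emph{small} multiple of $\sum_jdt_j^2$ from
any immersion.

\begin{lemma}\label{cutoffs}
Let $Y:\Omega\to\R^q$ be an immersion of a compact domain, with $q\ge2n$, and
let $d>0$. There is a system of bricks of diameter at most $d$, with colours
$0,\dots,2n$ and cutoffs $t_j$, such that for every small $c>0$
\[
|dY|^2=c^2\sum_j dt_j^2+|d\widetilde Y|^2
\]
for a smooth $\widetilde Y:\Omega\to\R^{q+6n+1}$. Moreover, $Y(x)$ is
determined by $\widetilde Y(x)$.
\end{lemma}

\begin{proof}
After a generic rotation, $Y'=(Y_1,\dots,Y_{2n})$ is an immersion. Choose
functions $\beta_0,\dots,\beta_{2n}$ on $\R$ with a common small period and
disjoint supports, each obtained by rescaling and repeating the bump
$\exp(1-1/(1-u^2))$, $|u|<1$. For $1\le a\le2n$, set
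\[
\beta_{aj}=\beta_j(Y_a),\qquad
r_j=\Big(1+\sum_a\beta_{aj}^2\Big)^{1/2},\qquad t_j=\zeta(2-r_j^2).
\]
There are more colours than coordinates, so at each point some $r_j$ equals
$1$, and $t_j=1$ nearby. On $\supp t_j$ no $\beta_{aj}$ equals $1$. Hence
$Y'(\supp t_j)$ lies in the union of the open cubes of a grid. Since $Y'$ is an
immersion of a compact manifold, the connected components of the preimages of
these cubes have diameter at most $d$ if the period is small. Their nonempty
intersections with $\supp t_j$ are compact and finite in number. We take them
as the bricks of colour $j$.

The functions $Z_{aj}=\beta_{aj}\,e^{\ii\log(\beta_{aj}/r_j)}$, extended by
zero, are smooth by the choice of the bump. Using
$\sum_a\beta_{aj}\,d\beta_{aj}=r_j\,dr_j$, we find
\[
\sum_a|dZ_{aj}|^2=2\sum_a d\beta_{aj}^2-(1+r_j^{-2})\,dr_j^2 .
\]
For fixed $a$ the $Z_{aj}$ have disjoint supports. With $Z_a=\sum_jZ_{aj}$, we
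obtain
\begin{multline*}
|dY'|^2-c^2\sum_jdt_j^2
=\sum_a\Big(1-2\varepsilon^2\sum_j\beta_j'(Y_a)^2\Big)dY_a^2
+\varepsilon^2\sum_a|dZ_a|^2\\
+\sum_j\Big(\varepsilon^2(1+r_j^{-2})\,dr_j^2-c^2dt_j^2\Big).
\end{multline*}
If first $\varepsilon$ and then $c$ are small, the three sums need $2n$, $4n$
and $2n+1$ real coordinates. Those of the first sum are strictly increasing
functions of the $Y_a$. We append the $q-2n$ unused coordinates of $Y$.
\end{proof}

\section{Removal of the transition maps}\label{sec_feedback}

Fix a system of bricks with colours $0,\dots,k$ on a compact domain $\Omega$.
Write $b\prec b'$ if the bricks $b$ and $b'$ meet and $b$ has the smaller
colour.

\begin{defin}[Nested family]
A \emph{nested family of rank $m$} assigns to each brick $b$ a Euclidean space
$E_b$ of dimension at most $m$, and to each pair $b\prec b'$ an affine
isometric injection $\iota_{bb'}:E_{b'}\to E_b$. We require
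$\iota_{bb'}\iota_{b'b''}=\iota_{bb''}$ whenever $b\prec b'\prec b''$ have a
common point. A \emph{section} $p$ consists of smooth maps $p_b$ into $E_b$,
defined near $b$ in $\Omega$, with $p_b=\iota_{bb'}p_{b'}$ near $b\cap b'$.
\end{defin}

For a section $p$, the tensor $|dp|^2$ is well defined on $\Omega$.

\begin{prop}\label{untwist}
For every nested family of rank $m$ and every $\rho>0$ there is $\Lambda>0$
such that
\[
\ell\Big(|dp|^2+\Lambda^2\sum_jdt_j^2\Big)\le2m+12k+16
\]
for all cutoffs $t_j$ and all sections $p$ with $|p_b|\le\rho$ on $b$.
\end{prop}

It will be essential that $\Lambda$ depends neither on the cutoffs nor on the
derivatives of $p$. Before the proof, we show that a path of rotations can be
followed approximately by an exactly isometric map with three extra
coordinates.

\begin{lemma}\label{gate}
Let $V$ be a finite-dimensional space with a nondegenerate symmetric form, and
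let $Q_\sigma\in\SO(V)$, $\sigma\in[0,1]$, be a smooth path with $Q_0=I$. Let
$\rho,\eta>0$. For every small $R>0$ there are $\Theta>0$ and a smooth map
$G:[0,1]\times\{|v|\le\rho\}\to V\oplus\R^3$ such that
\begin{gather*}
\sq{dG}=\sq{dv}+R^2\Theta^2d\sigma^2,\qquad \sq G=\sq v+R^2,\\
G(0,v)=(v,R,0,0),\qquad G(1,v)=(Q_1v,R,0,0),
\end{gather*}
and $\|G(\sigma,\cdot)-Q_\sigma\|_{C^1}\le\eta$ for every $\sigma$. The same
$\Theta$ can be used for finitely many given spaces and paths.
\end{lemma}

\begin{proof}
Let $e_1,e_2,e_3$ be the basis of $\R^3$. For $u\in V\oplus\R e_1$ with
$\sq u=1$, let $\Pi_u$ be the plane spanned by $u$ and $e_2$, identified with
$\C$ by $u\mapsto1$, $e_2\mapsto\ii$. Let $H_u$ be the half-turn of
$V\oplus\R^2$ that equals $-I$ on $\Pi_u$ and $I$ on $\Pi_u^\perp$.

Let $\mathfrak p\subset\mathfrak{so}(V\oplus\R e_1)$ consist of the maps that
send $V$ into $\R e_1$ and $e_1$ into $V$. For $X\in\mathfrak p$ we have
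$H_{e_1}XH_{e_1}=-X$, whence $\exp X=H_uH_{e_1}$ with $u=\exp(X/2)e_1$.
Moreover, $\mathfrak p+[\mathfrak p,\mathfrak p]=\mathfrak{so}(V\oplus\R e_1)$.
By the local form of the Chow--Rashevskii theorem \cite[Chapter 2]{Montgomery},
there is an integer $L$ such that the products of $L$ exponentials of elements
of any given neighbourhood of $0$ in $\mathfrak p$ cover a neighbourhood of $I$
in $\SO(V\oplus\R e_1)$.

Fix a small $\tau>0$. For every large integer $P$, each of the maps
$Q_{l/P}Q_{(l-1)/P}^{-1}\oplus I$, $1\le l\le P$, is therefore a product of
$2L$ half-turns $H_u$ with $|u-e_1|<\tau$. List all these half-turns in order
as $H_{u_1},\dots,H_{u_{2LP}}$, and put $S_0=I$ and
$S_\nu=H_{u_\nu}S_{\nu-1}$. Set $\Theta=4\pi LP$ and $\theta=\Theta\sigma$.

Choose a smooth unit speed curve $\Gamma$ on the unit sphere of $\C\oplus\R e_3$
with $\Gamma(\vartheta)=e^{\ii\vartheta}$ for $\vartheta\le1$ and
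$\Gamma(\vartheta)=e^{\ii(\vartheta-\pi)}$ for $\vartheta\ge2\pi-1$. It follows
the equator except for a detour that adds length $\pi$.

For $2\pi(\nu-1)\le\theta\le2\pi\nu$, consider
$w=S_{\nu-1}(v,Re^{\ii\theta})$. For some $l$ with $|l/P-\sigma|\le1/P$ we have
\[
S_{\nu-1}=Q_{l/P}\oplus(-1)^{\nu-1}I+O(\tau),
\]
uniformly in $P$. Thus the component $z$ of $w$ in $\Pi_{u_\nu}$ satisfies
$z=(-1)^{\nu-1}Re^{\ii\theta}+O(\tau)$ and $\partial_vz=O(\tau)$. For
$\tau\ll R$ we can write $z=(-1)^{\nu-1}|z|e^{\ii\vartheta}$ with
$|\vartheta-\theta|<1$. We define $G(\sigma,v)$ by replacing this component of
$w$ with
\[
(-1)^{\nu-1}|z|\,\Gamma\big(\vartheta-2\pi(\nu-1)\big)
\in\Pi_{u_\nu}\oplus\R e_3 .
\]
The replacement bends the plane into the cone over $\Gamma$, so it preserves
both $|z|^2$ and $|dz|^2$. This gives the two identities. Near the left end of
the interval $G=w$, and near the right end $G=H_{u_\nu}w$. Hence the pieces fit
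smoothly and $G$ has the stated end values. Finally,
$\|G(\sigma,\cdot)-Q_\sigma\|_{C^1}=O(R+\tau+1/P)$. The last assertion holds
because $L$ and $P$ may be increased at will.
\end{proof}

\begin{proof}[Proof of Proposition \ref{untwist}]
We first make the transition maps linear. Give $V_b=E_b\oplus\R^2$ the
quadratic form $|p|^2-2uv$, and lift a point $p\in E_b$ to
\[
s=\big(p,\,1,\,\tfrac12(1+|p|^2)\big),\qquad\text{so that}\qquad
\sq s=-1,\quad\sq{ds}=|dp|^2 .
\]
We declare these vectors to be future directed. An affine isometric injection
$p\mapsto Bp+e$ induces the isometry
\[
(p,u,v)\mapsto\big(Bp+ue,\;u,\;v+e\cdot Bp+\tfrac12u|e|^2\big).
\]
This respects lifts and compositions. We write $\iota$ for all the resulting
maps between the $V_b$.

A \emph{chain} $c$ is a nonempty set of bricks with a common point. We put
$V_c=V_b$, where $b$ is the brick of highest colour in $c$, and
\[
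D_c=\big\{t\in[0,1]^{k+1}:\ \max_it_i=1,\ \ t_i=0
\text{ if the colour $i$ is absent from }c\big\}.
\]
A map on $D_c$ is called smooth if it is smooth on each face $\{t_i=1\}$.
A family of maps $\Phi_c(t,s)$, with $t\in D_c$ and $s\in V_c$, is
\emph{compatible} if $\Phi_c(t,s)=\Phi_{\tilde c}(t,\iota s)$ whenever
$\tilde c\subseteq c$, $t\in D_{\tilde c}$ and both sides are defined.

Fix a Lorentz space $\Lo$ of dimension $k+m+3$. Fix also smooth functions
$\sigma,\kappa:[0,1]\to[0,1]$ with
\[
\sigma(0)=0,\quad\sigma=1\text{ on }[\tfrac13,1],\qquad
\kappa=1\text{ on }[0,\tfrac12],\quad\kappa(1)=0 .
\]

\smallskip
\emph{Step 1: a linear model.} We construct a smooth compatible family of
isometries $A_c(t):V_c\to\Lo$, by induction on the highest colour $j$ in $c$.
Let $b$ be a brick of colour $j$ and let $c=c'\cup\{b\}$, where $c'$ has
colours below $j$. Denote by $t'$ the point $t$ with $t_j$ replaced by $0$.
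If $t\in D_c$, then $t_j=1$ or $t'\in D_{c'}$. In the second case we put
$A'=A_{c'}(t')\iota:V_b\to\Lo$.

Choose an isometry $J=J_b:V_b\to\Lo$ such that
\begin{equation}\label{generic}
Jv+A'v\ne0\qquad\text{for all $c'$, all $t'\in D_{c'}$ and all }v\ne0 .
\end{equation}
Almost every $J$ will do. Indeed, the derivative of $Jv$ with respect to $J$
has rank $k+m+2$, whereas $(t',v/|v|)$ ranges over finitely many manifolds of
dimension at most $k+m+1$.

Let $J^*$ be the adjoint of $J$, and let $C=J^*A'$. We claim that $I+\tau C$ is
invertible for $0\le\tau\le1$. Since $J(V_b)^\perp$ is positive definite,
$\sq{Cv}\le\sq v$, with equality only if $A'v\in J(V_b)$. Suppose that
$Cv=-v/\tau$ with $v\neq0$. If $\tau=1$, equality holds and $A'v=-Jv$, contrary
to \eqref{generic}. If $\tau<1$, then $\sq v\le0$, and we may take $v$ future
directed. For a future timelike $u$ we get
$\langle Cv,u\rangle=\langle A'v,Ju\rangle<0$, while
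$-\langle v,u\rangle/\tau>0$. This proves the claim.

Put $\varphi=\pi\sigma(t_j)/2$. Given $s\in V_b$, let $y$ be the unique
solution of
\begin{equation}\label{linloop}
y=C(s\cos\varphi-y\sin\varphi),
\end{equation}
and define
\[
A_c(t)s=(I-JJ^*)A'(s\cos\varphi-y\sin\varphi)+J(s\sin\varphi+y\cos\varphi).
\]
The two terms are orthogonal, and their squares add up to
$(\sq s+\sq y)-\sq y=\sq s$. For $t_j=0$ the formula gives $A'$, and for
$t_j\ge1/3$ it gives $J$. By continuity in $t_j$, it preserves the time
orientation. We set $A_c(t)=J$ on the whole face $t_j=1$. Compatibility follows
from that of the $A_{c'}$.

\smallskip
\emph{Step 2: exact maps close to the linear model.} We prove the following by
induction on $j$. For all $\rho,\eta>0$ there are $R_j\in(0,\eta)$, smooth
functions $\mu_0,\dots,\mu_j\ge0$ on $[0,1]$, and a smooth compatible family
\[
\Phi_c:D_c\times\{|s|\le\rho\}\to\Lo\oplus\R^{3(j+1)},
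\]
indexed by the chains with colours at most $j$, such that on each face
\begin{equation}\label{exact}
\sq{d\Phi_c}=\sq{ds}+h_j,\qquad\sq{\Phi_c}=\sq s+R_j^2,
\end{equation}
and $\|\Phi_c(t,\cdot)-A_c(t)\|_{C^1}\le\eta$ for every $t$. Here
\[
h_{-1}=0,\qquad h_i=\kappa(t_i)^2h_{i-1}+\mu_i(t_i)\,dt_i^2 .
\]

We start from the empty family, with $R_{-1}=0$. Let $\Phi'$ be the family at
level $j-1$, constructed with a large radius and a small error. For each brick
$b$ of colour $j$, apply Lemma \ref{gate}, also with a large radius and a small
error, to $V_b\oplus V_b$ and to the rotations
\[
(s,y)\mapsto(s\cos\varphi-y\sin\varphi,\;s\sin\varphi+y\cos\varphi),
\qquad\varphi=\pi\sigma/2 .
\]
We use the same $R$ and $\Theta$ for all these bricks. Write
$G=(G_1,G_2,G_3)\in V_b\oplus V_b\oplus\R^3$, and let $R_j^2=R_{j-1}^2+R^2$.
If $c$ has no brick of colour $j$, we set $\Phi_c=(\Phi'_c,R,0,0)$.

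Now let $c=c'\cup\{b\}$, $t'\in D_{c'}$ and $t_j\le1/2$. Extend $J^*$ by zero
on $\R^{3j}$, and consider the equation
\begin{equation}\label{loop}
y=J^*\,\Phi'_{c'}\big(t',\iota\,G_1(\sigma(t_j),s,y)\big).
\end{equation}
It has the form
\[
y=(I+C\sin\varphi)^{-1}\big(Cs\cos\varphi+\mathcal E(t,s,y)\big),
\]
where $\mathcal E$ is as small as we like in $C^1$ with respect to $(s,y)$,
uniformly in $t$, on any prescribed ball. The inverse matrices are bounded in
terms of the linear model alone. Thus, for $|s|\le\rho$, the right-hand side is
a contraction of a fixed large ball. Its fixed point $y$ is smooth in $(t,s)$,
and it is $C^1$-close in $s$ to the solution of \eqref{linloop}. With this $y$
we define
\begin{equation}\label{network}
\Phi_c=\big((I-JJ^*)\,\Phi'_{c'}(t',\iota G_1)+JG_2,\;G_3\big).
\end{equation}
By \eqref{loop}, the induction hypothesis and Lemma \ref{gate},
\begin{align*}
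\sq{d\Phi_c}&=\big(h_{j-1}+\sq{dG_1}-\sq{dy}\big)+\sq{dG_2}+|dG_3|^2\\
&=h_{j-1}+\sq{ds}+R^2\Theta^2\sigma'(t_j)^2dt_j^2 .
\end{align*}
The same computation without differentials gives $\sq{\Phi_c}=\sq s+R_j^2$.

At $t_j=0$ we have $G_1=s$ and $G_2=y$, so that
$\Phi_c=(\Phi'_{c'}(t',\iota s),R,0,0)$. For $1/3\le t_j\le1/2$ we have
$G_1=-y$ and $G_2=s$. Then \eqref{loop} no longer contains $s$, and
\[
\Phi_c=(Js+Z(t'),R,0,0),
\]
where $Z\perp J(V_b)$, $\sq Z=R_{j-1}^2$ and $\sq{dZ}=h_{j-1}$. For
$t_j\ge1/2$ we continue by
\[
\Phi_c=\big(Js+\kappa(t_j)Z(t'),\,\lambda(t_j),0,0\big),\qquad
\lambda=(R_j^2-\kappa^2R_{j-1}^2)^{1/2}.
\]
At $t_j=1$ this equals $(Js,R_j,0,0)$, which we take as the definition of
$\Phi_c$ on the whole face $t_j=1$. Then \eqref{exact} holds with
\[
\mu_j=R^2\Theta^2\sigma'^2+R_{j-1}^2\kappa'^2+\lambda'^2 .
\]
For $t_j\le1/2$, the closeness to $A_c$ follows from \eqref{network}. Taking
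$s=0$ and $t_j=1/2$ shows that $Z$ is small, so the closeness persists for
$t_j\ge1/2$. Compatibility follows from the value at $t_j=0$ and from the
uniqueness of the fixed point. This completes the induction.

\smallskip
\emph{Step 3: conclusion.} Take $j=k$, $\eta<1$, and a radius larger than the
lifts of all points with $|p|\le\rho$. Given cutoffs and a section with lift
$s$, define $X=\Phi_c(t(x),s(x))$ near a point $x_0\in\Omega$, where $c$ is the
chain of all bricks containing $x_0$. Near $x_0$ the point $t(x)$ stays in one
face of $D_c$. By compatibility, $X$ is a well-defined smooth map on $\Omega$,
and
\[
\sq{dX}=|dp|^2+h_k,\qquad\sq X=-\varrho^2,\qquad\varrho^2=1-R_k^2>0 .
\]
Let $X'\in\R^{m+4k+5}$ be the space part of $X$, and let
$a=(\varrho^2+|X'|^2)^{1/2}$ be the modulus of its time part. Since
$X'\cdot dX'=a\,da$,
\[
\sq{dX}=|dX'|^2-da^2=a^2\,|d(X'/a)|^2+\varrho^2a^{-2}da^2 .
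\]
By Lemma \ref{warp}, $\ell(|dp|^2+h_k)\le2m+8k+11$.

It remains to realize $\Lambda^2\sum_jdt_j^2-h_k$. With
$u_j=\prod_{i>j}\kappa(t_i)$ we have $h_k=\sum_ju_j^2\mu_j(t_j)\,dt_j^2$.
On the square $[0,1]^2$, with coordinates $(u,t)$, consider
\[
m_j=\big(\Lambda^2-u^2\mu_j(t)\big)dt^2+3^{j+1}du^2-3^j\,d(\kappa(t)u)^2 .
\]
Since $d(\kappa u)^2\le2\,du^2+2\kappa'^2dt^2$, these metrics are Riemannian
for large $\Lambda$. This choice of $\Lambda$ does not involve the cutoffs or
the section. As $u_k=1$ and $u_{j-1}=\kappa(t_j)u_j$, the sum telescopes:
\[
\Lambda^2\sum_jdt_j^2-h_k=du_{-1}^2+\sum_{j=0}^k(u_j,t_j)^*m_j .
\]
By Theorem \ref{poznyak}, the right-hand side needs at most $4k+5$ coordinates.
\end{proof}

\section{Folding by inversions and proof of the embedding theorem}
\label{sec_fold}

\subsection{Folding by inversions}
Fix a coherent family $\{f_i\}$ in $\R^N$ and a compact domain $\Omega$. Choose
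finitely many compact sets $K_i\subset U_i$ whose interiors cover $\Omega$. By
compactness, there is $r>0$ with the following properties. Each ball $B(x,r)$
with $x\in\Omega$ lies in some $K_i$, and $f_i$ is a bi-Lipschitz embedding on
it, with uniform constants. Moreover,
\[
|f_i(x')-f_i(x'')|=|f_j(x')-f_j(x'')|
\quad\text{if }x',x''\in K_i\cap K_j\text{ and }\dist(x',x'')\le2r .
\]
Let $S$ be a nonempty subset of one of these balls. The affine spans of the
sets $f_i(S)$ with $S\subseteq K_i$ are then canonically isometric. We identify
them with a single Euclidean affine space $E(S)$, of dimension at most $N$, and
we write $f:S\to E(S)$ for the resulting map. An inclusion $S\subseteq S'$
induces an isometric injection $E(S)\to E(S')$, and these injections compose
correctly.

Put $r_0=r/(n+5)$. An \emph{admissible} map on $\Omega$ is a finite affine
combination
\[
p(x)=a_0(x)f(x)+\sum_{i\ge1}a_i(x)f(x_i),\qquad
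\sum_{i\ge0}a_i=1,\qquad\supp a_i\subset B(x_i,r_0)\ \ (i\ge1),
\]
with Lipschitz coefficients. Near a point $x$, it is an ordinary map into
$E(B(x,r))$. We consider triples
\[
F=(p,\xi,y),\qquad p\text{ admissible},\quad
\xi:\Omega\to\C^{n+1},\quad y:\Omega\to(0,\infty),
\]
with Lipschitz components.

\begin{prop}\label{fold}
There is $c_0>0$ with the following property. Let $\omega:M\to\C^{n+1}$ be
smooth with $|\omega|=1$, and let $\varepsilon>0$. Then there are a constant
$y_0>0$, a smooth triple $F=(p,\xi,y)$ and finitely many smooth functions
$\gamma_i$ on $\Omega$ such that
\begin{itemize}
\item[(i)] $|dF|^2+\sum_id\gamma_i^2=(y/y_0)^2g$;
\item[(ii)] $F$ is an immersion and $|F-(f,c_0\omega,2c_0)|<\varepsilon$;
\item[(iii)] no point belongs to more than $n$ of the sets $\supp\gamma_i$.
\end{itemize}
\end{prop}

The point is that $c_0$ does not depend on how fast $\omega$ oscillates.

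We begin with a version that has creases. Let $O=(f(x_*),\xi_*,0)$, where
$x_*$ lies within $r_0$ of $\Omega$, and let $R>0$. Suppose that
\begin{equation}\label{allowed}
|F(x)-O|>R\qquad\text{whenever }r_0/2\le\dist(x,x_*)\le r_0 .
\end{equation}
The \emph{fold} with centre $O$ and radius $R$ replaces $F$ on $B(x_*,r_0)$ by
\begin{equation}\label{inversion}
O+\lambda\,(F-O),\qquad\lambda=\max\{1,\,R^2/|F-O|^2\},
\end{equation}
and leaves it unchanged elsewhere. The result is again a triple as above.

A \emph{core} is a map $\phi=(f,\psi,0)$, where $\psi:M\to\C^{n+1}$ is smooth
and has $C^2$-norm at most $1$ on $\bigcup_iK_i$. There is $\delta_0>0$,
independent of $\psi$, such that the following holds for each $x\in\Omega$.
The points $\phi(x')+\nu$, with $x'\in B(x,r/2)$, $\nu$ normal to $\phi$ at
$x'$ and $|\nu|\le2\delta_0$, form a tubular neighbourhood, and
\begin{equation}\label{tube}
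C^{-1}\dist(x',x'')^2\le|\phi(x')+\nu-\phi(x'')|^2-|\nu|^2
\le C\dist(x',x'')^2
\end{equation}
for $x''\in B(x,r/2)$. Indeed, $\phi$ is uniformly bi-Lipschitz there, and
$\nu\cdot(\phi(x')-\phi(x''))=O(|\nu|\dist(x',x'')^2)$.

\begin{lemma}\label{inflate}
Let $\phi$ be a core and let $0<\delta\le\delta_0$. Suppose that, for every
$x\in\Omega$,
\[
F(x)=\phi(x')+\nu,\qquad\dist(x,x')<r_0/4,\qquad0<|\nu|\le\delta,
\]
with $\nu$ normal at $x'$. Then finitely many folds bring $F$ as close as we
wish, uniformly on $\Omega$, to $\phi(x')+\delta\nu/|\nu|$.
\end{lemma}

\begin{proof}
Let $d>0$ be small; the constants below do not depend on $d$. Choose finitely
many points $x_i$ forming a $d$-net of the $r_0/3$-neighbourhood of $\Omega$.
We proceed in stages, starting from $D=\min|\nu|>0$, and we keep the notation
$(x',\nu)$ for the current tubular coordinates of $F(x)$. At the beginning of a
stage, $|\nu|\ge D$ everywhere. We then perform, one after the other, the folds
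with centres $\phi(x_i)$ and radius $D+2d$. We show that afterwards
$|\nu|\ge D+d$, and we stop when this bound reaches $\delta$.

Suppose that $\dist(x,x_i)\le r_0$ and $|F(x)-\phi(x_i)|\le D+2d$. By
\eqref{tube}, $\dist(x',x_i)\le C\sqrt d$. The fold moves $F(x)$ along a segment
of length at most $Cd$, whose direction stays within an angle $C\sqrt d$ of
$\nu/|\nu|$. Now $\nu/|\nu|$ is the gradient of $|\nu|$, and the pair
$(x',\nu/|\nu|)$ is constant along its integral curves. Hence $|\nu|$
increases, to at most $D+Cd$, while $(x',\nu/|\nu|)$ changes by at most
$C\sqrt d$ times the increase of $|\nu|$.

Summing over all the folds performed so far, $(x',\nu/|\nu|)$ has changed by at
most $C\sqrt d$. For small $d$ this shows inductively that $F$ stays in the
tubular neighbourhood and that \eqref{allowed} always holds.

Within one stage, $x'$ moves by at most $Cd^{3/2}$, so it stays within $2d$ of
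some $x_i$. Right after the fold at this $x_i$, \eqref{tube} gives
\[
(D+2d)^2\le|F(x)-\phi(x_i)|^2\le|\nu|^2+Cd^2 .
\]
Hence $|\nu|\ge D+d$ if $d$ is small. At the end of the last stage,
$\delta\le|\nu|\le\delta+Cd$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fold}]
\emph{Step 1: folding.} Start from $F_0=(f,0,y_0)$, which satisfies
$|dF_0|^2=g$. Take $y_0<\delta_0/3$ so small that $\phi=(f,-y_0\omega,0)$ is a
core. The vector $F_0-\phi=y_0(0,\omega,1)$ has constant length, and it is
normal to $\phi$ because $|\omega|=1$. We double its length by Lemma
\ref{inflate}, arriving as close as we wish to $(f,y_0\omega,2y_0)$. We apply
the lemma again, with the core $(f,0,0)$ and $\delta=\delta_0$. This brings us
within $\varepsilon/2$ of $(f,c_0\omega,2c_0)$, where $c_0=\delta_0/\sqrt5$.

Let $F_1,F_2,\dots$ be the finitely many successive triples, and let
$O_i=(f(x_i),\xi_i,0)$ and $R_i$ be the centres and radii used. The strict
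inequalities obtained so far survive small perturbations of the $\xi_i$ and of
the $R_i$.

\smallskip
\emph{Step 2: general position.} The $i$-th crease is the compact set
\[
\Sigma_i=\{x\in\Omega:\ \dist(x,x_i)\le r_0,\ |F_{i-1}(x)-O_i|=R_i\}.
\]
We recall a consequence of Eilenberg's inequality \cite[2.10.25]{Federer}. If a
set has finite $\mathcal H^l$-measure, $l\ge1$, then almost every level set of
a Lipschitz function on it has finite $\mathcal H^{l-1}$-measure. If the set is
finite, almost every level set is empty. Perturbing $R_1,R_2,\dots$ in this
order, we can thus ensure that any $l\le n$ creases meet in a set of finite
$\mathcal H^{n-l}$-measure, and that no $n+1$ creases meet.

\smallskip
\emph{Step 3: rounding the creases.} Choose a smooth $\alpha:\R\to\R$ with
$\alpha=\pi$ on $(-\infty,-1]$, $\alpha=0$ on $[1,\infty)$ and
$\int_\R\sin\alpha=0$. For small $\tau>0$, define functions
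$v(t)\in(-\pi/2,\pi/2)$ and $w(t)$ by
\[
\sin v(t)=\tanh\int_{-\infty}^t\sin\alpha(u/\tau)\,du,\qquad
w'(t)=\cos v(t)\cos\alpha(t/\tau),\qquad w(\tau)=\tau .
\]
Then $v=O(\tau)$ is supported in $[-\tau,\tau]$, $w(t)=t$ for $t\ge\tau$, and
$w(t)=|t|+O(\tau)$. Moreover,
\begin{equation}\label{speed}
v'^2+w'^2=\cos^2v .
\end{equation}

Set $G_0=F_0$. Suppose that $G_{i-1}$, a triple with $i-1$ additional real
coordinates, has been defined. Pad $O_i$ with zeros, and write
$G_{i-1}=O_i+R_ie^tU$ on $B(x_i,r_0)$, with $|U|=1$. There we set
\[
G_i=\big(O_i+R_ie^{w(t)}\cos v(t)\,U,\;R_ie^{w(t)}\sin v(t)\big),
\]
and elsewhere $G_i=(G_{i-1},0)$. By induction and \eqref{allowed}, $G_i$ is
smooth for small $\tau$, and it tends uniformly to $(F_i,0)$ as $\tau\to0$.

The old coordinates are transformed as in \eqref{inversion}, with
$\lambda=e^{w-t}\cos v>0$. In particular, $y$ is multiplied by $\lambda$. By
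\eqref{speed},
\[
|dG_i|^2=R_i^2e^{2w}\cos^2v\,\big(dt^2+|dU|^2\big)=\lambda^2|dG_{i-1}|^2 .
\]
Hence the last map of the sequence, which we write as $(F,\gamma)$, satisfies
(i). The support of $\gamma_i$ lies in the set $\{|t|\le\tau\}$ of the $i$-th
step, which is contained in any given neighbourhood of $\Sigma_i$ if $\tau$ is
small. We fix $\tau$ so that no $n+1$ of these sets meet and the estimate in
(ii) holds. This gives (iii).

\smallskip
\emph{Step 4: the triple is an immersion.} The properties obtained in Step 3
are stable under small perturbations of the $\xi_i$, which we now perform in
order. Suppose that the triple $F$ contained in $G_{i-1}$ is an immersion, as
is the case for $i=1$. The next triple has differential
$\lambda\,dF+(F-O_i)\,d\lambda$. This is injective wherever $F-O_i$ is not in
the range of $dF$. It therefore suffices that $\xi_i$ avoid the set
\[
\{\xi(x)+d\xi_x(e):\ x\in\Omega,\ e\in T_xM\}\subset\C^{n+1}.
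\]
This is a smooth image of a manifold of dimension $2n$, so it has measure zero.
\end{proof}

\subsection{The compact case}

\begin{proof}[Proof of Theorem \ref{main}(i)]
\emph{Step 1: removing the transition maps.} Take a system of bricks on
$\Omega$ of diameter at most $r_0$, with colours $0,\dots,n$, and cutoffs
$\chi_j$ that extend smoothly to $M$. Such a system comes from a fine
triangulation of $M$. The bricks of colour $j$ are slight enlargements of the
closed stars, in the second barycentric subdivision, of the barycentres of the
$j$-simplices, intersected with $\Omega$.

For a brick $b$ of colour $j$, let $S_b$ be its $(n+2-j)r_0$-neighbourhood. Let
$E_b=E(S_b)$, with origin at a point of $f(b)$. If $b\prec b'$, then
$S_{b'}\subseteq S_b$. So the $E_b$ form a nested family of rank $N$, and every
smooth admissible $p$ is a section of it. Let $\Lambda$ be given by Proposition
\ref{untwist}, for a bound $\rho$ satisfied by all admissible $p$ with
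$|p-f|<1$.

Put $c_1=c_0/\sqrt{n+1}$, and choose $T>3$ with $Tc_1>2\Lambda\max|\zeta'|$.
Apply Proposition \ref{fold} with $\varepsilon<\min\{1,c_1/2\}$ and
\[
\omega=(n+1)^{-1/2}\big(e^{\ii T\chi_0},\dots,e^{\ii T\chi_n}\big).
\]
The $j$-th component of $\xi$ is $\varrho_je^{\ii\theta_j}$, with smooth real
functions satisfying $c_1/2\le\varrho_j\le2c_1$ and $|\theta_j-T\chi_j|<1$.
Hence $t_j=\zeta(\theta_j/T)$ are cutoffs for the same bricks. By the choice of
$T$, the metric
\[
d\varrho^2+\big(\varrho^2-\Lambda^2T^{-2}\zeta'(\theta/T)^2\big)d\theta^2
\]
is Riemannian on $[c_1/2,2c_1]\times[-1,T+1]$. Theorem \ref{poznyak} gives
$\ell(|d\xi|^2-\Lambda^2\sum_jdt_j^2)\le4n+4$. Together with Proposition
\ref{untwist}, this shows that
\[
h:=|dp|^2+|d\xi|^2+\tfrac12dy^2\qquad\text{satisfies}\qquad
\ell(h)\le2N+16n+21 .
\]

\smallskip
\emph{Step 2: absorbing the functions $\gamma_i$.} By Proposition
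\ref{fold}(iii), there is $d>0$ such that no set of diameter at most $(4n+3)d$
meets $n+1$ of the sets $\supp\gamma_i$. By Proposition \ref{fold}(ii), $h$ is
Riemannian. Lemma \ref{cutoffs} gives new bricks of diameter at most $d$, with
cutoffs $\tilde t_0,\dots,\tilde t_{2n}$, and $c>0$, such that
\[
\ell\Big(h-c^2\sum_jd\tilde t_j^{\,2}\Big)\le2N+22n+22 .
\]
For a new brick $b$ of colour $j$, let
\[
I_b=\{i:\ \dist(\supp\gamma_i,b)\le(2n+1-j)d\}.
\]
Each $I_b$ has at most $n$ elements, and $I_{b'}\subseteq I_b$ if $b\prec b'$.
So the spaces $\C^{I_b}$ form a nested family of rank $2n$. Let $\Lambda'$ be
its constant in Proposition \ref{untwist}, for $\rho=1$.

For $\eta>0$, the map $z=\big(\eta(e^{\ii\gamma_i/\eta}-1)\big)_i$ is a section
of this family, and $|dz|^2=\sum_id\gamma_i^2$. For small $\eta$ we may apply
the proposition to $(\Lambda'/c)z$. After rescaling, we get
\[
\ell\Big(\sum_id\gamma_i^2+c^2\sum_jd\tilde t_j^{\,2}\Big)\le28n+16 .
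\]
Thus $\ell(h+\sum_id\gamma_i^2)\le2N+50n+38$. With $a=y_0/y$, Proposition
\ref{fold}(i) reads
\[
g=a^2\Big(h+\sum_id\gamma_i^2\Big)+\frac{y_0^2}{2a^2}\,da^2 .
\]
By Lemma \ref{warp}, $\Omega$ has an isometric immersion $Y$ in $\R^q$, with
$q=4N+100n+77$.

\smallskip
\emph{Step 3: injectivity.} Apply Lemma \ref{cutoffs} to $Y$, with $d$ so small
that $Y$ is injective on every brick. Choose distinct unit vectors
$u_b\in\R^2$, one for each brick. Let $T_j=c\,t_ju_b$ on each brick $b$ of
colour $j$, and $T_j=0$ elsewhere. The map
$(\widetilde Y,T_0,\dots,T_{2n})$ is isometric. Its value at $x$ determines
$Y(x)$ and a brick containing $x$, so it is injective. It has
\[
q+10n+3=4N+110n+80\le4N+150n
\]
components.
\end{proof}

\subsection{The noncompact case}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $P:M\to[1,\infty)$ be smooth and proper, and put $q=4N+150n$. For $i\ge0$,
let $\Omega_i$ be a compact domain containing $\{2i-2\le P\le2i+3\}$ in its
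interior. Embed it in $\R^q$ by part (i). Apply Lemma \ref{cutoffs}, with
bricks so small that none meets both $\{P\le2i\}$ and $\{P\ge2i+1\}$.

Split each cutoff as $t_j=t_j'+t_j''$, where $t_j'$ is its part on the bricks
that meet $\{P\ge2i+1\}$. Put $S=\sum_jt_j'$ and $e_i=\zeta(S)$. Then $e_i=0$
on $\{P\le2i\}$ and $e_i=1$ on $\{P\ge2i+1\}$, and we extend it to $M$ by these
values. We have
\[
\sum_jdt_j^2=\sum_j(dt_j'')^2
+\Big(\sum_j(dt_j')^2-\frac{dS^2}{2n+1}\Big)+\frac{dS^2}{2n+1}.
\]
The bracket is a nonnegative form with constant coefficients in the $dt_j'$.
Hence, for a small $c_i>0$, the tensor $g-c_i^2de_i^2$ is induced on $\Omega_i$
by an injective map with $q+10n+4$ components. Compose each component with an
injective unit speed curve on a small sphere in $\R^4$, for instance an
irrational line on a Clifford torus. We obtain an injective map $Z_i$ with
\[
|dZ_i|^2=g-c_i^2de_i^2,\qquad|Z_i|=\varepsilon_i,
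\]
where $\varepsilon_i>0$ is as small as we wish.

The function $\lambda=\sum_{i\ge0}e_i-\frac12$ is proper and at least $\frac12$.
It equals $i-\frac12+e_i$ on $\{2i\le P\le2i+2\}$. Choose
$\beta\in C_c^\infty(-1,1)$, positive on $[-\frac12,\frac12]$, with
$\sum_{i\in\mathbb Z}\beta(\cdot-i)^2=1$. Then $\beta_i=\beta(\lambda-i)$ is
supported in the interior of $\Omega_i$, and the map
\[
Z=\Big(\sum_{i\text{ even}}\beta_iZ_i,\ \sum_{i\text{ odd}}\beta_iZ_i\Big)
\]
satisfies
\[
g-|dZ|^2=\sum_i\beta_i^2c_i^2de_i^2-\sum_i\varepsilon_i^2d\beta_i^2
=\sum_i\mu_i(e_i)\,de_i^2 .
\]
Here
\[
\mu_i(e)=c_i^2\beta(e-\tfrac12)^2
-\sum_{l\ge0,\ |l-i|\le1}\varepsilon_l^2\,\beta'(e-\tfrac12+i-l)^2,
\]
which is positive on $[0,1]$ if the $\varepsilon_l$ are small. With
$\psi=\sum_i\int_0^{e_i}\sqrt{\mu_i}$, the map $(Z,\psi)$ is isometric.

The function $\psi$ is a continuous, strictly increasing function of $\lambda$.
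So the value of $(Z,\psi)$ at $x$ determines all the $\beta_i(x)$, then some
$Z_i(x)$, and then $x$. Since $\lambda$ is proper, the inverse map is
continuous on the image. The number of components is
$8(q+10n+4)+1\le1400N$, because $N\ge n\geq2$.
\end{proof}

\section{Application to rigid submanifolds and to arbitrary covers}
\label{sec_appl}

We recall two classical facts; see \cite{DT}. First, the \emph{type number} of
a submanifold at a point is the largest $l$ for which there are tangent vectors
$X_1,\dots,X_l$ whose images under the shape operators of a normal basis are,
all together, linearly independent. For a hypersurface it is the rank of the
shape operator. By Allendoerfer's theorem \cite{Allendoerfer}, an isometric
immersion of a connected manifold in $\R^N$ with type number at least $3$
everywhere is congruent to every other isometric immersion in $\R^N$.

Second, a solution of the Gauss--Codazzi--Ricci equations with a normal bundle
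of rank $N-n$ is realized by an isometric immersion in $\R^N$ on every simply
connected open set. On a connected open set, such a realization is unique up to
congruence.

In both situations the local immersions form a coherent family, and Theorem
\ref{main} applies.

\begin{cor}\label{rigid}
Assume that one of the following holds:
\begin{itemize}
\item[(a)] every point of $M$ has a neighbourhood with an isometric immersion
in $\R^N$ of type number at least $3$;
\item[(b)] the Gauss--Codazzi--Ricci equations have a solution on $M$ with a
normal bundle of rank $N-n$.
\end{itemize}
Then $M$ embeds isometrically in $\R^{1400N}$, and in $\R^{4N+150n}$ if it is
closed.
\end{cor}

\begin{example}
Let a group $\Gamma$ of isometries of $\R^N$ act freely and properly
discontinuously on a submanifold $\widetilde M$. The local inverses of
$\widetilde M\to\Gamma\backslash\widetilde M$ form a coherent family, so the
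bounds above hold for the quotient, independently of $\Gamma$. For instance,
give $\SO(m)\subset\R^{m^2}$, $m\ge3$, its bi-invariant metric, and let
$n=m(m-1)/2$. Since $m^2\le3n$, the quotient by any finite subgroup embeds
isometrically in $\R^{162n}$.
\end{example}

Our last result requires no relation between the immersions on different sets.

\begin{thm}\label{covers}
There is a universal constant $C$ with the following property. Let a closed
manifold $M$ be covered by finitely many open sets $U_i$, where $U_i$ has an
isometric immersion, or just a coherent family, in $\R^{N_i}$. If
\[
\sum_{i:\,x\in U_i}N_i\le N\qquad\text{for every }x\in M,
\]
then $M$ has a smooth isometric embedding in $\R^{CN}$.
\end{thm}

\begin{proof}
Below, $C$ denotes varying universal constants. Choose compact sets $K_i$
covering $M$, compact neighbourhoods $K_i'$ of them, and compact domains
$\Omega_i\subset U_i$ containing $K_i'$ in their interiors. Apply Theorem
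\ref{main} and Lemma \ref{cutoffs} on each $\Omega_i$, with the same small $d$
and $c$.

Let $T_i$ be the vector whose components are the restrictions of the cutoffs
to the individual bricks that meet $K_i$. It is supported in $K_i'$, and we
extend it by zero. On $\Omega_i$ we have
\[
g=c^2|dT_i|^2+h_i,\qquad\ell(h_i)\le CN_i .
\]
Let $T=(T_i)_i$, and let $S_i$ be the sum of those components of $T$ whose
bricks meet $K_i'$. Since the sets $K_l$ cover $M$, we have $S_i\ge1$ on
$K_i'$. For small $d$, the function $S_i$ is supported in the interior of
$\Omega_i$.

Put $w_i=\zeta(S_i)$ and $w=\sum_iw_i^2\ge1$. Since $w_i=1$ on $\supp T_i$, we
have $wg=c^2|dT|^2+\sum_iw_i^2h_i$. For constants
$c^2\gg\eta_1\gg\eta_2\gg\eta_3>0$, we rewrite this as
\begin{multline*}
wg-\eta_3dw^2=\Big(c^2|dT|^2-\eta_1\sum_idS_i^2\Big)
+\sum_i\Big(\eta_1dS_i^2-\eta_2\,d(w_i^2)^2-\eta_2\,(dw_i)^2\Big)\\
+\Big(\eta_2\sum_id(w_i^2)^2-\eta_3dw^2\Big)
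+\sum_i\Big(w_i^2h_i+\eta_2\,(dw_i)^2\Big).
\end{multline*}
The first bracket is induced by a linear function of $T$. The second is induced
by a function of $S_i$, and the third by a linear function of $(w_i^2)_i$. The
fourth is induced by $w_i$ times a map with $CN_i$ components, as in the proof
of Lemma \ref{warp}.

Near a point $x$, only the indices with $x\in\Omega_i$ contribute, and each
$T_i$ has at most $2n+1\le3N_i$ nonzero components. Linear maps do not increase
the dimension of an affine span. So the resulting map lies locally in affine
planes of dimension at most $CN$.

For small $\eta_3$ the tensor $wg-\eta_3dw^2$ is Riemannian. By Example
\ref{ex_span} and Theorem \ref{main}, $\ell(wg-\eta_3dw^2)\le CN$. Lemma
\ref{warp}, with $a=w^{-1/2}$, gives $\ell(g)\le CN$. One more application of
Theorem \ref{main} turns this immersion into an embedding.
\end{proof}

\section{Conclusions}

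We have shown that a coherent family of local isometric immersions in $\R^N$
can be replaced by one smooth isometric embedding in dimension $O(N)$. In
particular, the least embedding dimension of a Riemannian manifold is, up to a
universal factor, the least $N$ for which the Gauss--Codazzi--Ricci equations
can be solved on it with a normal bundle of rank $N-n$. For locally rigid
submanifolds, it is comparable with the local embedding dimension.

Two questions remain. We have not optimized the constants in \eqref{bound}, and
we do not know whether dimension $N+O(n)$ always suffices. Flat tori show that
an additive term of order $n$ is needed. The factor $4$ comes from the two
nested uses of Lemma \ref{warp}.

We also do not know whether coherence can be dropped from Theorem \ref{main}.
A sufficiently fine open cover has multiplicity at least $n+1$, so Theorem
\ref{covers} gives nothing better than the quadratic bound when the only
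information is the existence of unrelated immersions on very small sets.

\end{document}
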